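\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Masses and Mixing of Three Generations of Neutral Leptons\\ in a Grand Unified $E_6$ Model Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutral leptons of a grand unified $E_6$ model with intermediate Pati-Salam symmetry are studied for three generations with arbitrary complex couplings. All fifteen tree level masses and the mixing of the six light states are obtained from explicit matrices, with error bounds that involve no expansion. The relative error on a light mass $\lambda$ is at most $\lambda\sin^2\theta/(\Lambda-\lambda)$, where $\Lambda$ is the heavy scale and $\theta$ is the light-heavy mixing angle. This bound is attained. For Higgs fields in the fundamental representation, each sterile neutrino mass is bounded from above in terms of quark masses, quark mixing and the exotic mass scale. The heaviest is also bounded from below, because the number of generations is odd. A matrix entry proposed earlier as a signature of the Pati-Salam chain is shown to vanish.
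\end{abstract}

\maketitle

\section{Introduction}

\noindent The Standard Model describes the strong and electroweak interactions by a gauge theory of $SU(3)_C\times SU(2)_L\times U(1)_Y$. It leaves the fermion masses as free parameters and does not account for neutrino oscillations. Grand unification addresses both points by placing quarks and leptons in common multiplets. The models of Pati and Salam\cite{ps} and of Georgi and Glashow\cite{gg} both fit inside $SO(10)$\cite{fm}, which in turn fits inside the $E_6$ of G\"ursey, Ramond and Sikivie\cite{grs}. We have in mind the chain
\begin{equation}
E_6\rightarrow SO(10)\rightarrow SU(2)_L\times SU(2)_R\times SU(4)_C
\rightarrow SU(2)_L\times U(1)_Y\times SU(3)_C .
\end{equation}
Each generation fills a $\{27\}$ and contains five neutral leptons.

Their $5\times5$ mass matrix has been studied several times. Frank, Sher and Turan\cite{fst} factorised its secular equation in a case without a seesaw term. Rosner\cite{rosner} included a seesaw term, following Ma\cite{ma}, and found the light states in second order perturbation theory. Benli and Dereli\cite{bd} considered the Pati-Salam chain and added an entry $M_{13}$. They obtained the sterile mass $2|m_{35}m_{45}|/M'$ at second order, together with Gershgorin bounds on the eigenvalues. Both \cite{rosner} and \cite{bd} take real couplings and leave the mixing of generations open. Three-generation models with larger Higgs sectors are built in \cite{st,bbs}. Hall et al.\cite{hall} bounded the masses of the analogous inert neutralinos, analytically for generation-diagonal couplings and numerically otherwise.

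For general seesaw matrices, the expansion to all orders is due to Grimus and Lavoura\cite{gl}. Exact inequalities are scarcer. Besnard\cite{besnard} bounded the light masses from above and the heavy ones from below. Flieger and Gluza\cite{fg} located the masses to within the norm of the Dirac block, and bounded the mixing when CP is conserved. Their intervals, like those of \cite{bd}, are far wider than the light masses themselves.

\medskip
\noindent In this paper we treat the full complex $15\times15$ matrix and replace these estimates by two-sided bounds whose relative width, for the observed neutrinos, is of order $10^{-13}$ or less. We then determine how far the mixing of generations can move the sterile masses. Section II gives the fermion assignments and the mass matrix. Section III contains the results: \eqref{light} and \eqref{heavy} for the masses, \eqref{angle} for the mixing, and \eqref{upper}, \eqref{lower} and \eqref{phys} for the sterile neutrinos. Section IV concludes.

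\section{Fermion Assignments}

\noindent We use the labels of \cite{bd}, listed in Table I. All fields are left-handed and carry a generation index.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Field & $SU(2)_L\times SU(2)_R\times SU(4)_C$ & $Q^t$ & $I_3^L$ & $I_3^R$ & $B-L$\\ \hline
$\nu_e$ & $(2,1,4)$ & $1$ & $1/2$ & $0$ & $-1$\\
$N_e^C$ & $(1,2,\bar4)$ & $1$ & $0$ & $-1/2$ & $1$\\
$\nu_E$ & $(2,2,1)$ & $-2$ & $1/2$ & $-1/2$ & $0$\\
$N_E^C$ & $(2,2,1)$ & $-2$ & $-1/2$ & $1/2$ & $0$\\
$\nu_S$ & $(1,1,1)$ & $4$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{Neutral leptons in the $\{27\}$.}
\end{table}

\noindent In this order of fields, the mass matrix of \cite{bd} extends to three generations as
\begin{equation}\label{M}
\mathcal M=\begin{pmatrix}
0&m_{12}&M_{13}&M_{14}&0\\
m_{12}^T&M&0&m_{24}&0\\
M_{13}^T&0&0&M'&m_{35}\\
M_{14}^T&m_{24}^T&M'^T&0&m_{45}\\
0&0&m_{35}^T&m_{45}^T&-m''
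\end{pmatrix}.
\end{equation}
The blocks are complex $3\times3$ matrices. The symmetric Majorana blocks $M$ and $m''$ are put in by hand.

Suppose that the other blocks come from any number of Higgs multiplets in the fundamental representation. Under $SU(3)^3$ a $\{27\}$ consists of three $3\times3$ matrices $\mathsf L,\mathsf Q,\mathsf Q^C$. In suitable phase conventions the cubic invariant is $\det\mathsf L+\det\mathsf Q+\det\mathsf Q^C-{\rm Tr}(\mathsf Q\mathsf L\mathsf Q^C)$. The neutral part of $\det \mathsf L$ is $N_E^C(\nu_E\nu_S-\nu_eN_e^C)$. We replace one factor in each monomial by a vacuum value and sum over the Higgs multiplets, each with its own symmetric Yukawa matrix. All blocks are then symmetric, and
\begin{equation}\label{E6}
-m_{12}=m_{35}=U,\qquad m_{45}=D,\qquad M_{13}=0 .
\end{equation}
The trace term shows that, up to an overall sign, $U$ is the up-quark mass matrix, while the ordinary and exotic down-type quarks have the mass matrix
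\begin{equation}\label{down}
\mathcal D=\begin{pmatrix}D&-m_{24}\\-M_{14}&M'\end{pmatrix}.
\end{equation}
The identification of neutral lepton entries with quark entries was noted in \cite{rosner}.

The vanishing of $M_{13}$ differs from \cite{bd}. The bilinear $\nu_e\nu_E$ has $I_3^L=1$, whereas the $\{27\}$ contains only singlets and doublets of $SU(2)_L$. The Abelian charges $(Q^t,B-L,Y)=(-1,-1,-2)$ used in \cite{bd} do occur in the $\{\overline{27}\}$, but on an electrically charged singlet, which cannot take a vacuum value. Thus $M_{13}=0$ in every symmetry breaking chain, unless a weak triplet from a larger Higgs multiplet is present. To cover that case too, we do not impose \eqref{E6} until part (D) below.

\section{Masses and Mixing of Neutral Leptons}

\noindent We write $\sigma_1(C)\le\sigma_2(C)\le\dots$ for the singular values of a matrix and $\|C\|$ for the largest of them. The physical masses are $\lambda_k=\sigma_k(\mathcal M)$. By Takagi's theorem there are orthonormal vectors with $\mathcal M\psi_k=\lambda_k\psi_k^*$. We also use the min-max principle, Sylvester's law of inertia, and the inequalities\cite{hj}
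\begin{equation}\label{weyl}
|\sigma_k(A+B)-\sigma_k(A)|\le\|B\|,\qquad
\sigma_1(B)\sigma_k(A)\le\sigma_k(AB)\le\|B\|\sigma_k(A)
\end{equation}
for square matrices.

\medskip
\noindent\textbf{(A) Elimination of the heavy fields.} Let $x=(\nu_e,\nu_S)$, $y=(N_e^C,\nu_E,N_E^C)$ and $\psi=(x,y)$. Then
\begin{equation}
\mathcal M=\begin{pmatrix}L_0&X^T\\X&H\end{pmatrix},\qquad
L_0=\begin{pmatrix}0&0\\0&-m''\end{pmatrix},\qquad
H=\begin{pmatrix}M&0&m_{24}\\0&0&M'\\m_{24}^T&M'^T&0\end{pmatrix},
\end{equation}
and $X$ has the block rows $X_1=(m_{12}^T,0)$, $X_2=(M_{13}^T,m_{35})$, $X_3=(M_{14}^T,m_{45})$. We take $M$ and $M'$ invertible. The equation $HR=X$ is solved row by row:
\begin{equation}\label{R}
R_3=M'^{-1}X_2,\qquad R_1=M^{-1}(X_1-m_{24}R_3),\qquad R_2=(M'^T)^{-1}(X_3-m_{24}^TR_1).
\end{equation}
The Schur complement $\Sigma=L_0-X^TR$ is therefore
\begin{equation}\label{Sigma}
\Sigma=L_0-R_1^TMR_1-X_3^TR_3-R_3^TX_3 ,
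\end{equation}
and we have identically
\begin{equation}\label{square}
\psi^T\mathcal M\psi=x^T\Sigma x+(y+Rx)^TH(y+Rx).
\end{equation}
Define the heavy scale and the light-heavy angle by
\begin{equation}
\Lambda=\sigma_1(H)\ge\min\{\sigma_1(M),\sigma_1(M')\}-\|m_{24}\|,\qquad \tan\theta=\|R\| .
\end{equation}
Our only assumption on the sizes of the blocks is
\begin{equation}\label{hyp}
\|\Sigma\|<\Lambda .
\end{equation}
In particular $\theta$ need not be small. With $K=1+R^\dagger R$ and $G=1+RR^\dagger$, we introduce
\begin{equation}\label{eff}
\mathcal M_\ell=(K^{-1/2})^T\,\Sigma\,K^{-1/2},\qquad
\mathcal M_h=(G^{1/2})^T\,H\,G^{1/2}.
\end{equation}
Let $\mu_1\le\dots\le\mu_6$ be the singular values of $\mathcal M_\ell$, and $\mu_7\le\dots\le\mu_{15}$ those of $\mathcal M_h$.

The matrix $\mathcal M_\ell$ is the seesaw matrix with canonically normalised fields, familiar from effective field theory\cite{bgj} and from static condensation in mechanics\cite{guyan}. Our task is to bound its error.

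\medskip
\noindent\textbf{(B) The masses.} The following argument holds for any complex symmetric matrix with a $p\times p$ block $L_0$ and an invertible $h\times h$ block $H$. In our model $p=6$ and $h=9$.

To a complex symmetric $n\times n$ matrix $C$ we associate the real-linear operator $\widetilde C\psi=(C\psi)^*$. It is symmetric for the scalar product $\langle\phi,\psi\rangle={\rm Re}\,\phi^\dagger\psi$, and $\langle\psi,\widetilde C\psi\rangle={\rm Re}\,\psi^TC\psi$. Each Takagi vector $\psi_k$ gives two eigenvectors, $\psi_k$ and $i\psi_k$, with eigenvalues $\pm\sigma_k(C)$. Hence for $\omega>0$ the operator $\widetilde C-\omega$ has
\begin{equation}\label{index}
n+\#\{k:\sigma_k(C)<\omega\}
\end{equation}
negative eigenvalues.

Put $T=RK^{-1/2}$, so that $\|T\|=\sin\theta$. The map $Z\xi=(K^{-1/2}\xi,-T\xi)$ is an isometry, and every vector can be written uniquely as $\psi=Z\xi+(0,\eta)$. By \eqref{square},
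\begin{equation}
\psi^T\mathcal M\psi=\xi^T\mathcal M_\ell\,\xi+\eta^TH\eta,\qquad
\|\psi\|^2=\|\xi\|^2+\|\eta\|^2-2\langle\eta,T\xi\rangle .
\end{equation}
For $0\le\omega<\Lambda$ we complete the square in $\eta$ and find
\begin{equation}\label{split}
\langle\psi,(\widetilde{\mathcal M}-\omega)\psi\rangle
=\langle\eta',(\widetilde H-\omega)\eta'\rangle+\langle\xi,F(\omega)\xi\rangle ,
\end{equation}
where
\begin{equation}\label{F}
\eta'=\eta+\omega(\widetilde H-\omega)^{-1}T\xi,\qquad
F(\omega)=\widetilde{\mathcal M}_\ell-\omega-\omega^2\,T^\dagger(\widetilde H-\omega)^{-1}T .
\end{equation}
The spectrum of $(\widetilde H-\omega)^{-1}$ lies between $-1/(\Lambda+\omega)$ and $1/(\Lambda-\omega)$. Therefore, as quadratic forms,
\begin{equation}\label{sandwich}
\widetilde{\mathcal M}_\ell-f_+(\omega)\le F(\omega)\le\widetilde{\mathcal M}_\ell-f_-(\omega),\qquad
f_\pm(\omega)=\omega\pm\frac{\omega^2\sin^2\theta}{\Lambda\mp\omega}.
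\end{equation}

Now let $0<\omega<\Lambda$, so that $f_\pm(\omega)>0$. The first form on the right of \eqref{split} has exactly $h$ negative eigenvalues. By Sylvester's law and \eqref{index}, $F(\omega)$ then has $p+\#\{k:\lambda_k<\omega\}$ of them. Comparison with \eqref{sandwich} gives
\begin{equation}\label{count}
\#\{k\le p:\mu_k<f_-(\omega)\}\le\#\{k:\lambda_k<\omega\}\le\#\{k\le p:\mu_k<f_+(\omega)\}.
\end{equation}
So at most $p$ masses lie below $\Lambda$.

Suppose $\lambda_k<\Lambda$. Letting $\omega$ decrease to $\lambda_k$ in the right inequality gives $\mu_k\le f_+(\lambda_k)$. Setting $\omega=\lambda_k$ in the left one gives $\mu_k\ge f_-(\lambda_k)$, which is trivial if $\lambda_k=0$. Finally, $\mathcal M$ maps $(x,-Rx)$ to $(\Sigma x,0)$, so the min-max principle gives $\lambda_k\le\sigma_k(\Sigma)$ for $k\le p$. We have proved the following.

\emph{Under \eqref{hyp}, six masses are at most $\|\Sigma\|$ and the other nine are at least $\Lambda$. For $k=1,\dots,6$,}
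\begin{equation}\label{light}
\boxed{\;-\frac{\lambda_k^2\sin^2\theta}{\Lambda+\lambda_k}\;\le\;\mu_k-\lambda_k\;\le\;\frac{\lambda_k^2\sin^2\theta}{\Lambda-\lambda_k}\;}
\end{equation}

The error on each mass is controlled by that mass alone, however hierarchical or degenerate the light spectrum may be. For $\lambda_k\le0.1$ eV and $\Lambda\ge1$ TeV, the relative error is at most about $10^{-13}\sin^2\theta$. Since $\cos^2\theta\,\sigma_k(\Sigma)\le\mu_k\le\sigma_k(\Sigma)$, we also obtain two-sided bounds for the ordinary seesaw formula.

Neither side of \eqref{light} can be improved. Take one generation with $m_{35}=m_{45}$ real, $M\ge M'=\Lambda$, and $m_{12}=M_{13}=M_{14}=m_{24}=0$. Then $\nu_S$ mixes only with $(\nu_E+N_E^C)/\sqrt2$. The light eigenvalue $\omega$ of this real $2\times2$ system obeys
\[
(\mathcal M_\ell)_{SS}=\omega+\frac{\omega^2\sin^2\theta}{\Lambda-\omega}.
\]
A choice of $m''$ gives $\omega$ either sign, and the two signs give equality on the two sides of \eqref{light}.

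The heavy masses follow by inversion. If $\Sigma$ is invertible, then
\begin{equation}
\psi^T\mathcal M^{-1}\psi=y^TH^{-1}y+(x-R^Ty)^T\Sigma^{-1}(x-R^Ty).
\end{equation}
This is \eqref{square} with $(\Sigma,H,R)$ replaced by $(H^{-1},\Sigma^{-1},-R^T)$. The angle $\theta$ is unchanged, $\Lambda$ becomes $1/\|\Sigma\|$, and $\mathcal M_\ell$ becomes $\mathcal M_h^{-1}$. The nine numbers $1/\lambda_k$ with $k\ge7$ lie below $1/\|\Sigma\|$, so the consequence of \eqref{count} applies to them. \emph{For $k=7,\dots,15$ it gives}
\begin{equation}\label{heavy}
-\frac{\|\Sigma\|\sin^2\theta}{\lambda_k+\|\Sigma\|}\le\frac{\lambda_k-\mu_k}{\mu_k}\le\frac{\|\Sigma\|\sin^2\theta}{\lambda_k-\|\Sigma\|}.
\end{equation}
For singular $\Sigma$, add a small multiple of the identity to $L_0$ and pass to the limit.

For one generation with real entries, $\mu_1$ and $\mu_2$ are the moduli of the roots of the quadratic $\det(\Sigma-\mu K)=0$. With $a=m_{12}-m_{24}M_{13}/M'$ and $b=m_{24}m_{35}/M'$,
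\begin{equation}
\Sigma=-\frac1M\begin{pmatrix}a^2&-ab\\-ab&b^2\end{pmatrix}
-\frac1{M'}\begin{pmatrix}2M_{13}M_{14}&M_{14}m_{35}+M_{13}m_{45}\\M_{14}m_{35}+M_{13}m_{45}&2m_{35}m_{45}+m''M'\end{pmatrix}.
\end{equation}
The sterile mass of \cite{bd} is one term in the last entry. The second order matrix of \cite{rosner} is recovered for $M_{13}=m''=b=0$ and $K=1$.

Related bounds are known in numerical analysis. For positive definite matrices, Elssel and Voss\cite{ev} bound the relative error of condensation by $\lambda/(\Lambda-\lambda)$. Haas and Nakatsukasa\cite{hn} give quadratic residual bounds for individual Ritz values, with a constant larger than one. The frequency-dependent Schur complement behind \eqref{F} is also standard; see \cite{lu} for a recent use in the seesaw. What \eqref{light} adds is a two-sided bound for complex symmetric matrices with the optimal dependence on $\theta$.

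\medskip
\noindent\textbf{(C) The mixing.} Let $k\le6$ and $\delta_k=\lambda_k/(\Lambda-\lambda_k)$, and write $\psi_k=Z\xi+(0,\eta)$. This vector is a stationary point of \eqref{split} at $\omega=\lambda_k$. Hence $\eta'=0$ and $F(\lambda_k)\xi=0$, and \eqref{F} gives
\begin{equation}\label{res}
\|\eta\|\le\delta_k\sin\theta\,\|\xi\|,\qquad
\|(\widetilde{\mathcal M}_\ell-\lambda_k)\xi\|\le\delta_k\lambda_k\sin^2\theta\,\|\xi\| .
\end{equation}
The first inequality says that the sine of the angle between the rays of $\psi_k$ and $Z\xi$ is at most $\delta_k\sin\theta$.

Let $\xi_1,\dots,\xi_6$ be the Takagi vectors of $\mathcal M_\ell$, and suppose that $\gamma_k=\min_{j\le6,\,j\ne k}|\mu_j-\lambda_k|$ is positive. On the orthogonal complement of $\mathbb C\xi_k$, every eigenvalue of $\widetilde{\mathcal M}_\ell-\lambda_k$ has modulus at least $\gamma_k$. The second inequality in \eqref{res} therefore bounds the component of $\xi$ in that complement. Adding the two angles, we find
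\begin{equation}\label{angle}
\sin\angle(\psi_k,Z\xi_k)\le\frac{\lambda_k\sin\theta}{\Lambda-\lambda_k}\left(1+\frac{\lambda_k}{\gamma_k}\sin\theta\right).
\end{equation}
Thus the vectors $Z\xi_k$ give the individual light columns of the mixing matrix, with CP violation and active-sterile mixing included.

\medskip
\noindent\textbf{(D) The sterile neutrinos.} We now impose \eqref{E6} and set $m''=0$. A common rotation of the generations makes $U={\rm diag}(m_u,m_c,m_t)$. By \eqref{Sigma}, the sterile block of $\Sigma$ is
\begin{equation}\label{J}
\Sigma_{SS}=-(J+J^T),\qquad J=UM'^{-1}D_{\rm eff},\qquad
D_{\rm eff}=D+\tfrac12m_{24}M^{-1}m_{24}M'^{-1}U .
\end{equation}
Let $M_E=\sigma_1(M')$ and $\overline M_E=\|M'\|$. Let $P$ be the $3\times2$ matrix that embeds the first two generations. With $\rho=\|m_{24}\|^2/(2\sigma_1(M)M_E)$, define
\begin{equation}
d_1=\sigma_1(D)-\rho m_t,\qquad d_2=\|DP\|+\rho m_c,\qquad d_3=\|D\|+\rho m_t .
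\end{equation}
Then $\sigma_1(D_{\rm eff})\ge d_1$, $\|D_{\rm eff}P\|\le d_2$ and $\|D_{\rm eff}\|\le d_3$.

A $3\times3$ matrix with a vanishing $2\times2$ block is singular, so \eqref{weyl} gives $\sigma_1(\Sigma_{SS})\le\|P^T\Sigma_{SS}P\|$. The min-max principle gives $\sigma_2(\Sigma_{SS})\le\|\Sigma_{SS}P\|$. Inserting \eqref{J} and using $\|UP\|=m_c$, we obtain
\begin{equation}\label{upper}
\boxed{\;\sigma_1(\Sigma_{SS})\le\frac{2m_cd_2}{M_E},\qquad
\sigma_2(\Sigma_{SS})\le\frac{m_td_2+m_cd_3}{M_E},\qquad
\sigma_3(\Sigma_{SS})\le\frac{2m_td_3}{M_E}\;}
\end{equation}
Next, $J-J^T$ is antisymmetric and of odd order, so it has a unit null vector $z$. Then $\Sigma_{SS}z=-2Jz$, and
\begin{equation}\label{lower}
\sigma_3(\Sigma_{SS})\ge2\sigma_1(J)\ge\frac{2m_ud_1}{\overline M_E}.
\end{equation}

The quantity $\|DP\|$ is controlled by quark observables. Let $m_j$ be the six singular values of \eqref{down} in increasing order, and $V$ the $3\times6$ quark mixing matrix. The upper left block of $\mathcal D\mathcal D^\dagger$ is $DD^\dagger+m_{24}m_{24}^\dagger=V^*{\rm diag}(m_j^2)V^T$. Since $D$ is symmetric,
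\begin{equation}\label{ckm}
\|DP\|^2\le m_s^2+\sum_{j\ge3}\left(|V_{uj}|^2+|V_{cj}|^2\right)m_j^2 .
\end{equation}
If $m_{24}=M_{14}=0$, only the $b$ quark contributes to the sum, and $d_1=m_d$, $d_3=m_b$. The extreme exotic masses are then $M_E$ and $\overline M_E$.

All four bounds can be attained with $m_{24}=M_{14}=0$ and the observed quark masses. For \eqref{upper}, take $D={\rm diag}(m_d,m_s,m_b)$ and $M'=M_E\Pi$, where $\Pi$ is a permutation matrix.
\begin{itemize}
\item For $\Pi=(13)$, the singular values of $M_E\Sigma_{SS}$ are $2m_cm_s$ and, twice, $m_tm_d+m_um_b$. The former is the smaller, so the first bound is attained.
\item For $\Pi=(23)$, they are $2m_um_d$ and, twice, $m_tm_s+m_cm_b$. This attains the second bound.
\item For $\Pi=1$, the largest is $2m_tm_b$, which attains the third.
\end{itemize}
For \eqref{lower}, take $D=m_d\oplus D_2$, with $D_2$ real symmetric, of eigenvalues $-m_s$ and $m_b$, and such that $m_t(D_2)_{11}=-m_c(D_2)_{22}$. This is possible because $m_c/m_t<m_s/m_b$. With $U_2={\rm diag}(m_c,m_t)$ and $\epsilon$ the antisymmetric $2\times2$ symbol, $D_2\epsilon U_2$ is then symmetric. Choose $M'=\overline M_E\oplus\kappa D_2\epsilon U_2$, with $\kappa>0$ small enough that $\|M'\|=\overline M_E$. The lower block of $J$ is antisymmetric, so $\Sigma_{SS}$ has singular values $0,\,0,\,2m_um_d/\overline M_E$. Two sterile masses can therefore cancel through the mixing of generations, but all three cannot.

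It remains to pass from $\Sigma_{SS}$ to the physical masses, without assuming that active-sterile mixing is negligible. Assume \eqref{hyp} and put $\varepsilon=\lambda_6/\Lambda$. Divide the six light states into three active ones, with masses at most $m_a$, and three sterile ones, with masses $m_{S1}\le m_{S2}\le m_{S3}$. Let $\mathcal V$ and $\mathcal Y$ collect the $x$ and $y$ components of these states, and let $\Delta=\Delta_a\oplus\Delta_s$ be the diagonal matrix of their masses. Write the $\nu_e$ rows of $\mathcal V$ as $(\mathcal V_a,\mathcal V_s)$. We define the angle $\alpha$ by $\cos\alpha=\sigma_1(\mathcal V_a)$ and assume $\cos\alpha>0$. It measures the departure of the $3\times3$ active mixing matrix from unitarity.

The heavy rows of the eigenvalue equation read $H(\mathcal Y+R\mathcal V)=\mathcal Y^*\Delta$. This has two consequences. First, any $\psi=(x,y)$ in the span of the light states obeys $\|y+Rx\|\le\varepsilon\|\psi\|$. Hence $\|\psi\|\le\|x\|/\cos\theta+\varepsilon\|\psi\|$, which means $\sigma_1(\mathcal V)\ge(1-\varepsilon)\cos\theta$. Second, \eqref{square} gives the exact identity
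\begin{equation}\label{sumrule}
\mathcal V^T\Sigma\,\mathcal V=\Delta-\Delta E\Delta,\qquad E=\mathcal Y^\dagger H^{-1}\mathcal Y^*,\qquad\|E\|\le1/\Lambda .
\end{equation}

Let $W$ consist of the three $\nu_S$ columns of $\mathcal V^{-1}$, with active rows $W_a$ and sterile rows $W_s$. From $\mathcal V_aW_a+\mathcal V_sW_s=0$ we get $W_a=\Gamma W_s$, where $\Gamma=-\mathcal V_a^{-1}\mathcal V_s$. Since $\mathcal V$ is a contraction, $\|\mathcal V_s\|\le\sin\alpha$, and so $\|\Gamma\|\le\tan\alpha$. For any vector $z$ we have $\|z\|=\|\mathcal VWz\|\le\|Wz\|\le\|W_sz\|/\cos\alpha$. Thus
\begin{equation}\label{W}
\cos\alpha\le\sigma_1(W_s)\le\|W_s\|\le\frac1{(1-\varepsilon)\cos\theta}.
\end{equation}
Multiplying \eqref{sumrule} by $W^T$ and $W$, we obtain
\begin{equation}
\Sigma_{SS}=W_s^T\left[\Delta_s(1-E_{ss}\Delta_s)+B\right]W_s ,
\end{equation}
with
\[
B=\Gamma^T(\Delta_a-\Delta_aE_{aa}\Delta_a)\Gamma-\Gamma^T\Delta_aE_{as}\Delta_s-\Delta_sE_{sa}\Delta_a\Gamma .
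\]
Here $\|E_{ss}\Delta_s\|\le\varepsilon$, and
\[
\|B\|\le r\equiv m_a\left[(1+\varepsilon)\tan^2\alpha+2\varepsilon\tan\alpha\right].
\]
Applying \eqref{weyl} and \eqref{W}, we conclude that for $k=1,2,3$
\begin{equation}\label{phys}
\frac{(1-\varepsilon)^2\cos^2\theta\;\sigma_k(\Sigma_{SS})-r}{1+\varepsilon}\;\le\;m_{Sk}\;\le\;\frac{\sigma_k(\Sigma_{SS})/\cos^2\alpha+r}{1-\varepsilon}.
\end{equation}
\emph{Together, \eqref{upper}, \eqref{lower} and \eqref{phys} bound the physical sterile masses for arbitrary generation mixing and CP phases.}

As an illustration, we neglect the mixing of ordinary and exotic quarks and take $\alpha$, $\theta$, $\varepsilon$ and $r$ to be small. We use representative unification scale values (cf.\ \cite{xzz}): $m_u=0.5$ MeV, $m_d=1.1$ MeV, $m_s=22$ MeV, $m_c=0.24$ GeV, $m_b=1$ GeV, $m_t=74$ GeV and $(|V_{ub}|^2+|V_{cb}|^2)^{1/2}=0.047$. Then \eqref{ckm} gives $d_2\lesssim52$ MeV, and
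\begin{equation}\label{numbers}
m_{S1}\lesssim25\,{\rm keV}\,\frac{\rm TeV}{M_E},\qquad
m_{S2}\lesssim4\,{\rm MeV}\,\frac{\rm TeV}{M_E},\qquad
1\,{\rm eV}\,\frac{\rm TeV}{\overline M_E}\lesssim m_{S3}\lesssim150\,{\rm MeV}\,\frac{\rm TeV}{M_E}.
\end{equation}

\section{Summary and Concluding Remarks}

\noindent We have studied the neutral leptons of an $E_6$ model with three generations and complex couplings. The explicit matrices \eqref{eff} determine all fifteen masses and the light mixing vectors, within the errors \eqref{light}, \eqref{heavy} and \eqref{angle}. The bound on the light masses is optimal. None of the three bounds uses the $E_6$ texture, so they apply equally to canonical, inverse and linear seesaw models that satisfy \eqref{hyp}.

For Higgs fields in the fundamental representation, the one-generation formula of \cite{rosner,bd} would put the lightest sterile neutrino at $2m_um_d/M'$. We find that the mixing of generations can raise this by a factor $m_cm_s/(m_um_d)\sim10^4$, but not beyond \eqref{upper}. On the estimate \eqref{numbers}, all three sterile neutrinos can be heavier than 1 keV only if an exotic fermion lies below about 25 TeV. If all the exotic fermions lie above $5\times10^8$ GeV, one sterile neutrino is lighter than about $0.05$ eV. We have also seen why no process distinguishing the Pati-Salam chain from the $SU(5)$ chain was found in \cite{bd}: with this Higgs content the two chains give the same texture.

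The results concern tree level masses, and no fit to oscillation data has been attempted. The relations \eqref{E6} hold at the unification scale, and running will change the numbers in \eqref{numbers}. Realistic charged fermion masses also require larger Higgs multiplets\cite{st,bbs}. As long as the texture \eqref{M} holds with $m''=0$, the proofs of \eqref{upper}, \eqref{lower} and \eqref{phys} carry over with $m_{35}$ and $m_{45}$ in place of $U$ and $D$; only the identification with quark observables is lost. Finally, our examples of equality use special quark mixing matrices. The exact maximum of $m_{S1}$ for the observed mixing matrix remains to be determined.

\end{document}
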